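\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pr}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title{Quasitoric normally split manifolds and Liouville's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stably complex manifold is totally normally split (TNS) if its stable normal
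bundle is a sum of complex line bundles. Solomadin's criterion says that a
quasitoric manifold $M$ is TNS iff none of the forms $x\mapsto\la ax^{2k},[M]\ra$
with $a\neq0$, $k>0$ is semidefinite. We give a short proof of this criterion,
with $a$ ranging over real cohomology classes, from Liouville's theorem and one
separating hyperplane. The proof shows that the quadratic forms alone suffice,
and that $M$ is TNS iff $-p_1(M)$ is a sum of squares of integral classes. The
criterion was originally stated with $a$ ranging over integral classes. We show
that the sufficiency part of that statement is false, by constructing a
counterexample of dimension $16$.
\end{abstract}

\section{Introduction}

A stably complex manifold is called a \emph{TNS-manifold} if its normal bundle is
stably isomorphic to a Whitney sum of complex line bundles. Such manifolds were
studied as representatives of complex cobordism classes by Arthan and Bullett
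\cite{AB}, Ochanine and Schwartz \cite{OS}, Ray \cite{Ra} and Solomadin
\cite{So19}. By a theorem of Lannes (see \cite{OS}), a closed simply connected
stably complex $4$-manifold is TNS exactly when its intersection form is not
definite. Solomadin \cite{So18} found the analogue of this condition for
quasitoric manifolds of any dimension. It involves the following forms.

\begin{definition}
Let $M^{2n}$ be a quasitoric manifold, $1\leq d\leq n$ and
$a\in H^{2(n-d)}(M;\R)$. Put
\[
Q_a(x):=\la ax^d,[M]\ra,\qquad x\in H^2(M;\R).
\]
The form $Q_a$ is \emph{admissible} if it takes both positive and negative values,
and \emph{semidefinite} otherwise.
\end{definition}

By homogeneity and continuity, admissibility may be tested on integral classes
$x$. Our main purpose is a short proof of the following criterion.

\begin{thm}\label{thm:main}
A quasitoric manifold $M^{2n}$ is TNS iff $Q_a$ is admissible for every
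$0<k\leq n/2$ and every non-zero $a\in H^{2(n-2k)}(M;\R)$.
\end{thm}

The proof gives more: the forms of degree greater than two are redundant.

\begin{cor}\label{cor:quad}
For a quasitoric manifold $M^{2n}$, each of the following is equivalent to the
TNS-property:

$(i)$ the quadratic form $Q_a$ is admissible for every non-zero
$a\in H^{2n-4}(M;\R)$;

$(ii)$ $-p_1(M)$ is a sum of squares of elements of $H^2(M;\Z)$, where $p_1$ is
the first Pontryagin class.
\end{cor}

The coefficients of $a$ matter. In \cite[Theorem 1.3]{So18} the criterion is
stated for integral $a$, and the real version is asserted in
\cite[Remark 2.35]{So18}. (We use the numbering of the arXiv text.)
Theorem~\ref{thm:main} contains the ``only if'' part of the integral statement. We
do not prove its ``if'' part, because that part is false.

\begin{thm}\label{thm:counter}
There is a quasitoric manifold $M^{16}$ which is not TNS, although $Q_a$ is
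admissible for every $0<k\leq4$ and every non-zero $a\in H^{2(8-2k)}(M;\Z)$.
\end{thm}

Thus Theorem \ref{thm:main} is the correct form of the criterion. Its proof takes
up Section \ref{sec:crit} and does not depend on the counterexample, which is
constructed in Section \ref{sec:counter}.

The only earlier argument known to us is that of \cite{So18}. It starts from a
presentation of the ring $K(M)$, shows that every vector bundle over a quasitoric
TNS-manifold stably splits, and chooses a $\Z$-basis of $\widetilde K(M)$ made
from line bundles. It then studies the cone spanned by line bundles, using cyclic
polytopes and tensor products of cones, in order to find a rational supporting
hyperplane. None of these steps is needed here. For necessity we use one
quadratic relation, which makes all the forms $Q_a$ harmonic. For sufficiency we
keep two ideas of \cite[Subsection 2.4]{So18}: to bound the semigroup generated
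by line bundles by a hyperplane, and to look at high tensor powers of a line
bundle.

\section{TNS-criterion}\label{sec:crit}

Subsection \ref{ssec:eq} collects the standard facts that we use and turns the
TNS-property into an equation. Subsection \ref{ssec:lemmas} contains one lemma for
each direction of the criterion. The proof is completed in Subsection
\ref{ssec:proof}.

\subsection{TNS-property as an equation in cohomology}\label{ssec:eq}

A \emph{characteristic pair} $(K,\lambda)$ consists of the boundary complex $K$ of
a simplicial $n$-polytope, with vertices $1,\dots,m$, and vectors
$\lambda_1,\dots,\lambda_m\in\Z^n$ such that the vectors at the vertices of each
maximal simplex form a basis of $\Z^n$. Every quasitoric manifold has such a pair,
with $K$ dual to its moment polytope, and every pair defines a quasitoric manifold
$M=M(K,\lambda)$ of dimension $2n$.

\begin{thm}[{\cite{DJ}, \cite[Section 7.3]{BP}}]\label{thm:dj}
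The ring $H^*(M;\Z)$ is torsion-free. It has generators $x_1,\dots,x_m$ of degree
$2$ and defining relations
\[
\prod_{i\in I}x_i=0\quad(I\notin K),\qquad\quad
\sum_{i=1}^m\phi(\lambda_i)x_i=0\quad(\phi\colon\Z^n\to\Z\text{ linear}).
\]
The stable complex tangent bundle of $M$ is the sum of $m$ line bundles with first
Chern classes $x_1,\dots,x_m$. In particular, $p_1(M)=\sum_ix_i^2$.
\end{thm}

Write $H^j:=H^j(M;\R)$. By polarisation, the $d$-th powers of elements of $H^2$
span $H^{2d}$. So Poincar\'e duality gives
\begin{equation}\label{eq:pd}
Q_a\equiv0\ \Longrightarrow\ a=0.
\end{equation}

The Chern character is injective on the $K$-theory of a finite complex with
torsion-free cohomology \cite{AH}. Hence a complex vector bundle over $M$ is
stably trivial iff its Chern character equals its rank. Every class in
$H^2(M;\Z)$ is the first Chern class of a line bundle. Therefore $M$ is TNS iff
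there are finitely many classes $y_j\in H^2(M;\Z)$ such that
\begin{equation}\label{eq:tns}
\sum_{i}(e^{x_i}-1)+\sum_{j}(e^{y_j}-1)=0.
\end{equation}

\subsection{Harmonic forms and semigroups}\label{ssec:lemmas}

\begin{lm}\label{lm:harm}
Let $Q_a$ be semidefinite of degree $d\geq2$, and let $z_1,\dots,z_l\in H^2$
satisfy $a(z_1^2+\dots+z_l^2)=0$. Then $az_j=0$ for all $j$.
\end{lm}
\begin{proof}
Fix $x\in H^2$. The polynomial $f(t):=Q_a(x+\sum_jt_jz_j)$ on $\R^l$ has Laplacian
\[
\Delta f=d(d-1)\Bigl\la a\Bigl(\sum_jz_j^2\Bigr)
\Bigl(x+\sum_jt_jz_j\Bigr)^{d-2},[M]\Bigr\ra=0.
\]
By Liouville's theorem, a harmonic function on $\R^l$ which does not change sign
is constant. So $0=\partial_jf(0)=d\cdot Q_{az_j}(x)$. As $x$ is arbitrary,
\eqref{eq:pd} gives $az_j=0$.
\end{proof}

The next lemma is standard; compare \cite[Lemma 2.31]{So18}. This way of getting
rational coefficients from convexity goes back to Hilbert's work on Waring's
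problem \cite{Hi}.

\begin{lm}\label{lm:semi}
Let $S\subseteq\Q^N$ contain $0$ and be closed under addition. If no non-zero
linear function $\R^N\to\R$ is non-negative on $S$, then $S=-S$.
\end{lm}
\begin{proof}
The convex cone generated by $S$ lies in no half-space, so it equals $\R^N$. Let
$u\in S$. By Carath\'eodory's theorem, $-u=\sum_jc_ju_j$ with $c_j\geq0$ and
linearly independent $u_j\in S$. The $c_j$ form the unique solution of a rational
linear system, so they are rational. If $c\geq1$ is their common denominator, then
$-u=(c-1)u+\sum_j(cc_j)u_j\in S$.
\end{proof}

\subsection{Proof of the criterion}\label{ssec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
$\Rightarrow$. The component of \eqref{eq:tns} in $H^4$ gives
\begin{equation}\label{eq:squares}
\sum_ix_i^2+\sum_jy_j^2=0.
\end{equation}
If $Q_a$ is semidefinite, then $ax_i=0$ for all $i$ by Lemma \ref{lm:harm}. The
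$x_i$ span $H^2$, so $Q_a\equiv0$ and $a=0$.

$\Leftarrow$. Suppose that $M$ is not TNS. Let $S\subseteq H^{>0}(M;\Q)$ consist
of all finite sums of classes $e^y-1$ with $y\in H^2(M;\Z)$. Since \eqref{eq:tns}
has no solution, $S\neq-S$. By Lemma \ref{lm:semi}, some non-zero linear function
$\ell\colon H^{>0}\to\R$ is non-negative on $S$. Let $d$ be the largest integer
with $\ell|_{H^{2d}}\neq0$. By Poincar\'e duality, there is a non-zero
$a\in H^{2(n-d)}$ with $\ell(b)=\la ab,[M]\ra$ for $b\in H^{2d}$. For every
$y\in H^2(M;\Z)$, letting $t$ run over the positive integers, we get
\[
Q_a(y)=\ell(y^d)=d!\lim_{t\to\infty}t^{-d}\,\ell(e^{ty}-1)\geq0.
\]
So $Q_a$ is not admissible. It is non-zero by \eqref{eq:pd}, hence its degree $d$
is even.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:quad}]
The TNS-property implies $(i)$ by Theorem \ref{thm:main}. By Poincar\'e duality,
$(i)$ says that Lemma \ref{lm:semi} applies to the set $S\subseteq H^4(M;\Q)$ of
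sums of squares of integral classes. Since $p_1(M)\in S$, we get $(ii)$. Finally,
$(ii)$ is a relation of the form \eqref{eq:squares}, and nothing else was used to
show that all forms $Q_a$ with $a\neq0$ are admissible. So $(ii)$ implies the
TNS-property by Theorem \ref{thm:main}.
\end{proof}

\section{Failure of the criterion for integral classes}\label{sec:counter}

In Subsection \ref{ssec:tri} we show how to impose relations $x_ix_j=0$ on a
quasitoric manifold, at the cost of new generators which no semidefinite form can
detect. In Subsection \ref{ssec:ex} we choose relations which force every non-zero
semidefinite form to be irrational.

\subsection{Trisection of edges}\label{ssec:tri}

Let $uv$ be an edge of a characteristic pair $(K,\lambda)$. To \emph{trisect} it,
subdivide it into a path $u,v',u',v$, replace each simplex $\{u,v\}\sqcup\tau$ by
the simplices
\[
\{u,v'\}\cup\tau,\qquad\{v',u'\}\cup\tau,\qquad\{u',v\}\cup\tau
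\]
and their faces, and put $\lambda_{u'}:=\lambda_u$, $\lambda_{v'}:=\lambda_v$. On
the edge itself this is the standard chromatic subdivision (see \cite{Ko}). The
result is again a characteristic pair. Indeed, the new complex is obtained by two
stellar subdivisions, which are dual to truncations of faces of a simple polytope,
and each of the three simplices carries the same vectors as the one it replaces.
Note that all edges other than $uv$ survive, and that every edge created has $u'$
or $v'$ as an endpoint.

\begin{pr}\label{pr:tri}
Let $M_0=M(K_0,\lambda)$ have dimension $2n$, and let $B$ be a set of edges of
$K_0$. Some sequence of trisections yields a manifold $M=M(K,\lambda)$ with the
following properties, where $J\subset H^*(M;\R)$ is the ideal generated by the
classes of the new vertices.

a) Matching the classes of the old vertices gives an isomorphism
\[
H^*(M;\R)/J\simeq H^*(M_0;\R)/(x_ix_j\mid ij\in B).
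\]

b) If a form $Q_a$ of degree at least $2$ on $H^2(M;\R)$ is semidefinite, then
$aJ=0$.
\end{pr}
\begin{proof}
The \emph{carrier} of a vertex or an edge of a subdivision of $K_0$ is the
smallest simplex of $K_0$ containing it. Its \emph{level} is the dimension of the
carrier. We perform $n-1$ rounds. In round $1$, trisect the edges of $B$ one after
another. In round $h=2,\dots,n-1$, trisect one after another the edges of level
$h$ that are present at the start of that round. A vertex created in round $h$ has
level $h$. By induction, the vector of any vertex equals the vector of some vertex
of its carrier.

a) Every simplex created has a new vertex. An edge between two old vertices has
level $1$, so it is trisected iff it belongs to $B$. Hence a set of old vertices
is a simplex of $K$ iff it is a simplex of $K_0$ containing no edge of $B$. Now
set the new generators equal to zero in the presentation of Theorem \ref{thm:dj}.

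b) We prove that $ax_v=0$ for each new vertex $v$, by downward induction on its
level $h$. Let $\sigma$ be the carrier of $v$. The vectors at the vertices of
$\sigma$ are part of a basis of $\Z^n$, and $\lambda_v$ is one of them. Choose a
linear function $\phi$ which equals $1$ on $\lambda_v$ and vanishes on the others.
We claim that all terms with $w\neq v$ vanish in the relation
\[
\sum_w\phi(\lambda_w)\,ax_vx_w=0.
\]
If $vw$ is not an edge of $K$, then $x_vx_w=0$. If $w$ has level greater than $h$,
then $ax_w=0$ by induction. In the remaining case the edge $vw$ was created in
round $h$, together with the younger of its endpoints. It survived all later
rounds, so its level is at most $h$. Its carrier contains $\sigma$, and therefore
equals $\sigma$. Thus $\lambda_w$ is the vector of a vertex of $\sigma$. Also
$\lambda_w\neq\lambda_v$, because $vw$ is an edge. So $\phi(\lambda_w)=0$, which
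proves the claim.

We are left with $ax_v^2=0$, and Lemma \ref{lm:harm} gives $ax_v=0$.
\end{proof}

\subsection{A quasitoric $16$-fold}\label{ssec:ex}

It is well known that a semidefiniteness condition with rational coefficients can
have real solutions and no rational ones; see \cite{HNS}, \cite{Sch}. We realise
in cohomology a variant of the standard example, in which two $2\times2$ blocks
force a parameter to equal $\sqrt2$.

Let $K_0$ be the join of the boundaries of the four triangles $\{2j-1,2j,8+j\}$,
$j=1,\dots,4$. It is dual to the $8$-polytope $(\Delta^2)^4$, and any two of its
$12$ vertices span an edge. Write $p,q,r,s$ for $x_9,x_{10},x_{11},x_{12}$. Let
$\lambda_1,\dots,\lambda_{12}$ be the columns of $(\mathrm{Id}_8\mid-A)$, where
the $8\times4$ matrix $A$ is chosen so that the linear relations read
\[
(x_1,\dots,x_8)=(p,\ p,\quad q,\ q+p,\quad r,\ r-p,\quad s+r,\ s-2q).
\]
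A maximal simplex omits one vertex of each triangle. The four omitted classes are
expressed through $p,q,r,s$ by a unitriangular matrix. Its determinant agrees up
to sign with the minor of $(\mathrm{Id}_8\mid-A)$ on the other eight columns. So
$(K_0,\lambda)$ is a characteristic pair.

Let $B$ consist of the four edges joining $\{9,12\}$ to $\{10,11\}$ and the four
edges joining $\{4,7\}$ to $\{6,8\}$. Let $M^{16}$ and $J$ be given by Proposition
\ref{pr:tri}. The monomial relations of $K_0$ are cubic. Hence the degree $4$ part
$R^4$ of the ring $R:=H^*(M;\R)/J$ is the space of quadratic forms in $p,q,r,s$
modulo the eight products
\begin{gather*}
pq,\quad pr,\quad qs,\quad rs,\\
(q+p)(r-p),\quad(q+p)(s-2q),\quad(s+r)(r-p),\quad(s+r)(s-2q).
\end{gather*}
Equivalently, the defining relations of $R^4$ are
\begin{equation}\label{eq:rel}
pq=pr=qs=rs=0,\quad p^2=qr,\quad2q^2=ps,\quad r^2=ps,\quad s^2=2qr.
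\end{equation}
In particular, $qr$ and $ps$ form a basis of $R^4$.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Define a linear function $\ell\colon R^4\to\R$ by $\ell(qr)=1$,
$\ell(ps)=\sqrt2$. By \eqref{eq:rel},
\[
\ell\bigl((\alpha p+\beta q+\gamma r+\delta s)^2\bigr)
=(\alpha+\sqrt2\,\delta)^2+\tfrac1{\sqrt2}(\beta+\sqrt2\,\gamma)^2 .
\]
So the composition $H^4\to R^4\to\R$ is non-negative on all squares, and it equals
$1$ on $x_9^2=p^2$. This rules out a relation \eqref{eq:squares}. Hence $M$ is not
TNS.

Now let $a\in H^{2(8-2k)}(M;\Z)$, $0<k\leq4$, and suppose that $Q_a$ is
semidefinite. We must show that $a=0$. By \eqref{eq:rel}, the class
\[
(s-\sqrt2\,p)^2+\sqrt2\,(r-\sqrt2\,q)^2
=(s^2+2p^2-4qr)+\sqrt2\,(r^2+2q^2-2ps)
\]
lies in $J$, and $aJ=0$ by Proposition \ref{pr:tri}. Lemma \ref{lm:harm}, applied
to $z_1=s-\sqrt2\,p$ and $z_2=2^{1/4}(r-\sqrt2\,q)$, gives
\[
as=\sqrt2\,ap,\qquad ar=\sqrt2\,aq.
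\]
The classes $ap,aq,ar,as$ are integral and $\sqrt2$ is irrational, so all four
vanish. Since $p,q,r,s$ span $H^2$ modulo $J$, we get $aH^2=0$. Thus $Q_a\equiv0$,
and $a=0$ by \eqref{eq:pd}.
\end{proof}

\begin{rem}
The step of \cite{So18} which fails is Corollary 2.29. It asserts that the cone
spanned by line bundles, if proper, has a rational supporting hyperplane. Its proof
assumes that a rational linear map takes a cone with rational lineality space to
another such cone. For our $M^{16}$ there is no rational supporting hyperplane: a
rational function $\ell$ in the proof of Theorem \ref{thm:main} would produce a
non-zero rational class $a$ with $Q_a$ semidefinite.
\end{rem}

\section{Concluding remarks}

For $n\leq2$ the integral and the real versions of the criterion coincide, since
the only classes $a$ that occur are multiples of $1$. They differ for every
$n\geq8$. To see this, apply Proposition \ref{pr:tri} to
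$M_0\times(\C P^1)^{n-8}$, with $M_0=M(K_0,\lambda)$ and $B$ as in Subsection
\ref{ssec:ex}. Each additional generator $t$ satisfies $t^2=0$. So $\ell$ extends
by zero on the monomials involving these generators, and Lemma \ref{lm:harm} gives
$at=0$ whenever $Q_a$ is semidefinite. The rest of the proof is unchanged. We have
not tried to find the smallest dimension of a counterexample.

The reduction to quadratic forms in Corollary \ref{cor:quad} was conjectured, in
the language of volume polynomials, at the end of \cite[Section 6]{So18}.
Condition $(ii)$ of that corollary can serve as a replacement for the integral
criterion, since it refers only to the ring $H^*(M;\Z)$ and the class $p_1(M)$.

\end{document}
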